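# The asynchronous must-preorder for arbitrary servers, ordered buffers and infinite mailboxes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bernardi, Castellani, Laforgue and Stefanesco characterised the asynchronous must-preorder by acceptance sets of servers extended with forwarding. Their theorem and its 2026 generalisation concern image-finite systems communicating through an unordered buffer. We give a characterisation with no hypothesis on servers and no finiteness or determinacy hypothesis on clients. It also covers FIFO and partially ordered buffers. We determine exactly when acceptance sets still suffice, and show that infinite mailboxes require observations beyond failures, divergences and infinite traces. As an application, the asynchronous must-preorder is $\Pi^0_1$-complete, both for finite-state servers and for restriction-free asynchronous CCS.

## 1. Previous results and what is new

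A server $q$ refines $p$ in the must-preorder of De Nicola and Hennessy [3] if $q$ passes every client that $p$ passes.

**Previous results.** Theorem 1 of Bernardi, Castellani, Laforgue and Stefanesco [1] concerns Selinger's output-buffered agents with feedback [4], with an additional backward-determinacy axiom. It states that

$$q \text{ refines } p \iff \mathrm{FW}(p)\preccurlyeq_{\mathsf{AS}}\mathrm{FW}(q). \tag{1}$$

Here $\mathrm{FW}$ adds forwarding in the style of Honda and Tokoro [5], and $\preccurlyeq_{\mathsf{AS}}$ is the acceptance-set preorder. The formal statement assumes that both servers and all clients satisfy the axioms, are image-finite, and have finite mailboxes.

The strongest extension I know is due to Bernardi, Férée and Lopez [2]. It treats synchronous and asynchronous communication uniformly, with or without value passing. Its systems are still image-finite, and its medium is still a multiset.

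For synchronous communication, unbounded nondeterminism is handled by adding infinite traces [6, 7]. Testing through FIFO queues was studied in a concrete model in [8]. Adapting (1) to ordered buffers and deciding the must-preorder are both left open in [1].

**New results.** Theorem 1 below extends (1) as follows.

1. Servers are arbitrary labelled transition systems.
2. Clients may branch infinitely and have infinite mailboxes. Both determinacy axioms are dropped, and two other axioms are weakened.
3. The buffer may be a bag, a queue, one queue per channel, or any partially commutative buffer. The four communication settings of [2] are instances.
4. For clients with finite mailboxes, we give a necessary and sufficient condition on $p$ for (1) to hold for all $q$.

Section 6 shows that each additional kind of observation is needed. Theorem 2 answers the decidability question of [1] negatively.

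Unlike those of [1, 2], our proofs are classical and are not mechanised. We do not treat name passing.

## 2. Definitions and main theorem

### Systems

Let $\mathsf{Act}$ be a countable set of visible actions with an involution $\mu\mapsto\bar\mu$. Labelled transition systems (LTSs) have labels in $\mathsf{Act}\cup\{\tau\}$. A *run* is a finite or infinite sequence of consecutive transitions. Its *trace* is its sequence of visible labels. A state is *stable* if it has no $\tau$-step. An LTS is *image-finite* if every state has finitely many successors for each label, including $\tau$.

A *server* is a state of any LTS. A *client* is a state of an LTS that has a set of *good* states and satisfies the axioms below.

The system $p\parallel r$ moves by a $\tau$-step of either side, or by simultaneous steps $p\xrightarrow{\mu}p'$ and $r\xrightarrow{\bar\mu}r'$. It is *stuck* if it cannot move. A computation is *unsuccessful* if it contains no good client state. We say that $p$ *fails* $r$ if $p\parallel r$ has an unsuccessful computation that is infinite or ends in a stuck system.

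A computation projects to two runs with complementary traces. Conversely, two such runs can be *zipped* into a computation that uses all steps of both.

### Disciplines and clients

Fix a *discipline*, consisting of:

- a set $N\subseteq\mathsf{Act}$ of *messages* (non-blocking actions), with $N\cap\bar N=\emptyset$;
- an irreflexive, symmetric *independence* relation $I$ on $N$;
- a set $F\subseteq N$ of messages that their sender may read back, each independent of every other message;
- a map $\pi$ from $H=\mathsf{Act}\setminus\bar N$ to a set of *ports*.

Thus $\mu\in H$ exactly when the client's matching action $\bar\mu$ is blocking. Note that $N\subseteq H$.

The client axioms are as follows, for all states and all $n\in N$.

- **Delay.** If $r\xrightarrow{n}\cdot\xrightarrow{\alpha}r'$, and $\alpha\notin N$ or $\alpha\,I\,n$, then $r\xrightarrow{\alpha}\cdot\xrightarrow{n}r'$. Here $\alpha$ may be $\tau$.
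- **Persistence.** If $r\xrightarrow{n}r'$ and $r\xrightarrow{\mu}$ for a visible $\mu\ne n$, then $r'\xrightarrow{\mu}$. If also $\mu\in N$, then $\mu\,I\,n$.
- **Tau.** If $r\xrightarrow{n}r'$ and $r\xrightarrow{\tau}$, then either $r'\xrightarrow{\tau}$, or $n\in F$ and $r'\xrightarrow{\bar n}$.
- **Feedback.** If $n\in F$ and $r\xrightarrow{n}\cdot\xrightarrow{\bar n}r'$, then $r\xrightarrow{\tau}r'$.
- **Success.** If $r\xrightarrow{n}r'$, then $r$ is good iff $r'$ is good.
- **Ports.** If $\pi(\mu)=\pi(\nu)$ and $r\xrightarrow{\bar\mu}$, then $r\xrightarrow{\bar\nu}$.

A client is *finitary* if no state reachable from it starts an infinite run consisting of messages. A finitary client may still branch infinitely.

Write $p\sqsubseteq q$ if $p$ fails every client that $q$ fails. Write $p\sqsubseteq_{\rm fin}q$ for the same condition over finitary clients.

In the **bag discipline**, $N=F$ is the set of outputs, distinct messages are independent, and $\pi$ is the identity. The clients of [1], modulo their structural equivalence, are finitary clients for this discipline. Indeed, Delay, Persistence and Tau follow from their output-commutativity, output-confluence and output-tau axioms.

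Other instances are:

- synchronous communication: $N=\emptyset$;
- a FIFO queue: $I=\emptyset$ and $F=\emptyset$;
- one queue per channel: $F=\emptyset$, and messages are independent iff their channels differ;
- value passing: $\pi$ forgets the value carried by an output.

### Buffers and forwarding

A *buffer* is a Mazurkiewicz trace over $(N,I)$. Explicitly, it is a finite or infinite word over $N$, where two words are identified if their projections to $\{m,n\}$ agree for every $(m,n)\notin I$.

A message $n$ is a *head* of $w$ if $w=nw'$ for some buffer $w'$. Comparing projections shows that this holds iff $n$ occurs in $w$ and every letter before its first occurrence is independent of $n$. The buffer $w'$ is then unique, and is obtained by deleting that occurrence. Consequently:

- **(B1)** For finite $w$, a message is a head of $wy$ iff it is a head of $wy'$ for some finite prefix $y'$ of the word $y$. It is then a head for all longer prefixes too.
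- **(B2)** Every message of $F$ that occurs in a buffer is a head of it.

The LTS $\mathrm{FW}(p)$ has states $p'\triangleright w$ with $w$ finite, initial state $p\triangleright\varepsilon$, and the following steps.

| Name | Step | Condition |
|---|---|---|
| own | $p'\triangleright w\xrightarrow{\alpha}p''\triangleright w$ | $p'\xrightarrow{\alpha}p''$ and $\alpha\notin\bar N$ |
| store | $p'\triangleright w\xrightarrow{\bar n}p'\triangleright wn$ | $n\in N$ |
| delivery | $p'\triangleright nw\xrightarrow{\tau}p''\triangleright w$ | $p'\xrightarrow{\bar n}p''$ |
| return | $p'\triangleright nw\xrightarrow{n}p'\triangleright w$ | $n\in F$ |

The construction in [1] also lets the server input directly. In a bag, this abbreviates a store followed by a delivery, so it changes neither convergence nor acceptance sets.

Every run of $p$ *lifts* to a run of $\mathrm{FW}(p)$ with the same trace: replace each $\bar N$-step by a store and a delivery.

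For a state $x$ of $\mathrm{FW}(p)$, put
$$R(x)=\{\pi(\mu):\mu\in H,\ x\xrightarrow{\mu}\}.$$
We say $\mathrm{FW}(p)$ *converges along* a finite or infinite word $\sigma$ if no state reached by a finite prefix of $\sigma$ starts an infinite $\tau$-run.

Write $p\preccurlyeq q$ if, for every finite $s$ along which $\mathrm{FW}(p)$ converges:

- $\mathrm{FW}(q)$ converges along $s$; and
- for each stable $y$ reached by $s$ in $\mathrm{FW}(q)$, some stable $x$ reached by $s$ in $\mathrm{FW}(p)$ has $R(x)\subseteq R(y)$.

In the bag discipline this is the right-hand side of (1), because every state of a forwarder enables every input.

### Observations

An *observation* is a pair $(\sigma,X)$, where $\sigma$ is a finite or infinite word over $\mathsf{Act}$, and $X$ is a set of ports or a special symbol $\top$.

A state $x$ *refuses* $X$ if $X\neq\top$, $x$ is stable and $R(x)\cap X=\emptyset$. A run *refuses* $X$ if all its states from some state onwards do. A run is *active* if infinitely many of its steps are not stores.

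Let $\mathrm{Obs}(p)$ be the set of observations $(\sigma,X)$ for which $\mathrm{FW}(p)$ has

- an active run whose trace is a prefix of $\sigma$, possibly $\sigma$ itself; or
- a run with trace $\sigma$ that refuses $X$.

An infinite word is a *flood* if all but finitely many of its letters lie in $\bar N$.

Call $p$ *limit-closed* if an infinite word is a trace of $\mathrm{FW}(p)$ whenever all its finite prefixes are traces of $\mathrm{FW}(p)$ and $\mathrm{FW}(p)$ converges along it.

**Theorem 1.** *Fix any discipline, and let $p,q$ be arbitrary servers.*

**(a)** *$p\sqsubseteq q$ iff $\mathrm{Obs}(q)\subseteq\mathrm{Obs}(p)$.*

**(b)** *The following are equivalent:*

1. *$p\sqsubseteq_{\rm fin}q$.*
2. *Every $(\sigma,X)\in\mathrm{Obs}(q)$ with $\sigma$ not a flood belongs to $\mathrm{Obs}(p)$.*
3. *$p\preccurlyeq q$, and every infinite trace of $\mathrm{FW}(q)$ along which $\mathrm{FW}(p)$ converges is a trace of $\mathrm{FW}(p)$.*

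**(c)** *For fixed $p$, the equivalence $p\sqsubseteq_{\rm fin}q\iff p\preccurlyeq q$ holds for all servers $q$ iff $p$ is limit-closed. Every image-finite server is limit-closed.*

In particular, for finitary clients, (1) needs image-finiteness of $p$ alone and no axiom on either server.

## 3. Every observation is testable

We adapt the trace tests of [1, 3]. Given $(\sigma,X)$, write
$$\sigma=\bar u_0\,\mu_1\,\bar u_1\,\mu_2\,\bar u_2\cdots,$$
where $\mu_i\in H$ and the $u_i$ are words over $N$. Let $k\le\omega$ be the number of the $\mu_i$. All $u_i$ are finite, except for $u_k$ when $\sigma$ is a flood.

The *controls* are the natural numbers $i\le k$ and a symbol $\checkmark$. They are joined by edges labelled $\alpha/u$, meaning "perform $\alpha$ and append $u$":

- For $i<k$, there is an edge $\bar\mu_{i+1}/u_{i+1}$ from $i$ to $i+1$.
- For $i<k$, there are edges from $i$ to $\checkmark$ labelled $\tau/\varepsilon$, and $\bar\nu/\varepsilon$ for every $\nu\ne\mu_{i+1}$ with $\pi(\nu)=\pi(\mu_{i+1})$.
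- If $k$ is finite and $X=\top$, there is an edge $\tau/\varepsilon$ from $k$ to $\checkmark$.
- If $k$ is finite and $X\ne\top$, there is an edge $\bar\nu/\varepsilon$ from $k$ to $\checkmark$ whenever $\pi(\nu)\in X$.

The states of the test are pairs $(\gamma,w)$ of a control and a buffer, with $w$ finite unless $\gamma\in\{k,\checkmark\}$. A state is good iff $\gamma=\checkmark$. There are message steps $(\gamma,nw)\xrightarrow{n}(\gamma,w)$. In addition, each edge $\alpha/u$ from $\gamma$ to $\gamma'$ gives

- *edge steps* $(\gamma,w)\xrightarrow{\alpha}(\gamma',wu)$;
- *feedback steps* $(\gamma,nw)\xrightarrow{\tau}(\gamma',wu)$, if $\alpha=\bar n$ with $n\in F$.

Put $t(\sigma,X)=(0,u_0)$.

**Lemma 1.** *$t(\sigma,X)$ is a client. It is finitary unless $\sigma$ is a flood.*

*Proof.* Success, Ports and Feedback hold by construction.

Removing a head commutes with appending a word. Also, $nmw=mnw$ if $m\,I\,n$ or $m\in F$. These facts give Delay for edge, message and feedback steps.

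The enabled edge steps depend only on the control. Two distinct heads are independent, and each remains a head when the other is removed. This gives Persistence. It also shows that removing $n$ can disable a $\tau$-step only if that step is a feedback step on $n$. In that case $n\in F$ and $\bar n$ remains enabled, which gives Tau.

Unless $\sigma$ is a flood, all reachable buffers are finite. ∎

In the bag discipline, the same identities close the diamonds in the axioms of [1]. Both determinacy axioms also hold, since $w$ and $nw$ determine each other. So imposing all six axioms of [1] on clients would not change Theorem 1.

**Lemma 2.** *A server $p$ fails $t(\sigma,X)$ iff $(\sigma,X)\in\mathrm{Obs}(p)$.*

*Proof.* Write $\langle p',i,v\rangle$ for $p'\parallel(i,v)$. The system steps that avoid $\checkmark$ are exactly:

1. $\langle p',i,v\rangle\to\langle p'',i,v\rangle$, where $p'\xrightarrow{\tau}p''$;
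2. $\langle p',i,nv\rangle\to\langle p'',i,v\rangle$, where $p'\xrightarrow{\bar n}p''$;
3. $\langle p',i,v\rangle\to\langle p'',i+1,vu_{i+1}\rangle$, where $p'\xrightarrow{\mu_{i+1}}p''$;
4. $\langle p',i,nv\rangle\to\langle p',i+1,vu_{i+1}\rangle$, where $n=\mu_{i+1}\in F$.

Moreover, $\langle p',i,v\rangle$ is stuck iff the following holds:

> $(*)$ $i=k$ and $X\ne\top$; the state $p'$ is stable and has no action with port in $X$; and no head $n$ of $v$ satisfies $p'\xrightarrow{\bar n}$, or satisfies both $n\in F$ and $\pi(n)\in X$.

Suppose $\mathrm{FW}(p)$ has reached $p'\triangleright w$ by a finite prefix of $\sigma$ containing $i$ letters of $H$. Let $y$ be the part of $u_i$ not yet stored. We say that this position *represents* $\langle p',i,wy\rangle$. The initial position represents $p\parallel t(\sigma,X)$.

Consider the steps from this position that are labelled by $\tau$ or by the next letter of $\sigma$. A store leaves the represented system unchanged. Every other step induces one of the steps 1–4. Here we use (B1), and the fact that $\mu_{i+1}$ is next only when $y$ is empty.

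Conversely, each step 1–4 of the represented system is matched by finitely many stores followed by one other step. For step 2, store until $n$ is a head, which is possible by (B1). For steps 3 and 4 we have $i<k$, so $y$ is finite and can be stored completely.

Hence infinite unsuccessful computations exist iff there is an active run whose trace is a prefix of $\sigma$.

Now take a finite unsuccessful computation ending in a stuck system. Match it, reaching $p'\triangleright w$ with remainder $y$, and then store $y$ letter by letter. The resulting run has trace $\sigma$. By $(*)$ and (B1), it refuses $X$.

Conversely, take a non-active run with trace $\sigma$ that refuses $X$. From some position onwards it only stores, so $k$ is finite. Choosing that position late enough, all states $p'\triangleright wy'$ refuse $X$, where $y'$ ranges over the finite prefixes of the remainder $y$. By (B1), the represented system $\langle p',k,wy\rangle$ satisfies $(*)$. It is reached unsuccessfully, so $p$ fails the test. ∎

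Lemmas 1 and 2 prove "only if" in Theorem 1(a), and $1\Rightarrow2$ in (b).

## 4. Soundness

For a finite word $w$ over $N$, write $r\xrightarrow{w}r'$ for a run labelled exactly by $w$, without $\tau$-steps. When $w$ is a buffer, this means a run labelled by some representative. If $r\xrightarrow{w}r'$, repeated use of Delay gives:

- **(D1)** If $r'\xrightarrow{\alpha}r''$ and $\alpha\notin N$, then $r\xrightarrow{\alpha}\cdot\xrightarrow{w}r''$.
- **(D2)** If $w=nw'$ as buffers, then $r\xrightarrow{n}\cdot\xrightarrow{w'}r'$.

**Lemma 3 (removing the forwarder).** *Let $(p_i\triangleright w_i)\parallel r_i$, for $i=0,1,\dots$, be an unsuccessful computation with $w_0=\varepsilon$. There are non-good states $\hat r_i$, with $\hat r_0=r_0$ and $\hat r_i\xrightarrow{w_i}r_i$, such that:*

- *a store leaves $p_i\parallel\hat r_i$ unchanged;*
- *any other step gives a step $p_i\parallel\hat r_i\to p_{i+1}\parallel\hat r_{i+1}$.*

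*In particular, if infinitely many steps are not stores, then $p_0$ fails $r_0$.*

*Proof.* Define $\hat r_{i+1}$ according to the step taken.

- For a store or an own $\tau$-step, keep $\hat r_i$.
- For a client $\tau$-step, or a synchronisation with an own step, the client's label is not in $N$. Apply (D1).
- For a delivery of $n$, (D2) gives $\hat r_i\xrightarrow{n}\hat r_{i+1}\xrightarrow{w_{i+1}}r_i$. The first step synchronises with $p_i\xrightarrow{\bar n}p_{i+1}$.
- For a return of $n\in F$, we have $r_i\xrightarrow{\bar n}r_{i+1}$. By (D2) and (D1),
$$\hat r_i\xrightarrow{n}\cdot\xrightarrow{\bar n}\hat r_{i+1}\xrightarrow{w_{i+1}}r_{i+1}.$$
Feedback gives $\hat r_i\xrightarrow{\tau}\hat r_{i+1}$.

By Success, no $\hat r_i$ is good. ∎

An infinite mailbox cannot be emptied in finitely many steps, so we empty it fairly. A *flush* of $r_0$ is a finite or infinite run of messages
$$r_0\xrightarrow{n_1}r_1\xrightarrow{n_2}\cdots$$
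such that every message enabled at any $r_j$ equals $n_l$ for some $l>j$.

By Persistence, an enabled message stays enabled until it is sent. This has two consequences. First, every state has a flush: go through a list in which every message occurs infinitely often, sending the listed message whenever it is enabled. Second, a finite run of messages followed by a flush is a flush. Clearly every suffix of a flush is a flush.

Put
$$X(r)=\{\pi(\mu):\mu\in H,\ r\xrightarrow{\bar\mu}\}.$$
By Delay and Persistence, message steps do not change $X(r)$.

**Lemma 4 (deadlock).** *Let $r=r_0\xrightarrow{n_1}r_1\xrightarrow{n_2}\cdots$ be a flush. Then $p\parallel r$ is stuck iff, from some index of the flush onwards, $r_j$ is stable and $p\triangleright n_1\cdots n_j$ refuses $X(r)$.*

*Proof.* Suppose $p\parallel r$ is stuck, and fix any $j$. By (D1), $r_j$ is stable. By (D2), every head of $n_1\cdots n_j$ is enabled at $r$, so $p$ cannot receive it. As $p$ is stable, so is $p\triangleright n_1\cdots n_j$.

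Suppose this state has a step $\mu\in H$ with $\pi(\mu)\in X(r)$. By Ports, $r\xrightarrow{\bar\mu}$. Since the system is stuck, the step is not an own step. It is therefore a return, so $\mu\in F$ and $r\xrightarrow{\mu}r'$ for some $r'$. Persistence gives $r'\xrightarrow{\bar\mu}$, and Feedback gives $r\xrightarrow{\tau}$. This is a contradiction.

Conversely, assume the condition in the lemma. Then $p$ is stable. We exclude the three other kinds of system step.

- Suppose $r\xrightarrow{\bar\mu}$ with $\mu\in H$. Then $\pi(\mu)\in X(r)$, so $p$ cannot perform $\mu$.
- Suppose $r\xrightarrow{n}$ with $n\in N$. Then $n$ occurs in the flush. By Persistence, all letters before its first occurrence are independent of it. So $n$ is a head of $n_1\cdots n_j$ for all late enough $j$, and stability shows that $p$ cannot receive $n$.
- Suppose $r\xrightarrow{\tau}$. Choose $l$ with $r_{l-1}$ unstable and $r_l$ stable. By Tau, $n_l\in F$ and $r_l\xrightarrow{\bar n_l}$, so $\pi(n_l)\in X(r)$. By (B2), $p\triangleright n_1\cdots n_j$ can return $n_l$ for all $j\ge l$. This contradicts refusal. ∎

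We need two further facts.

- **(T)** If $s$ is a finite trace of $\mathrm{FW}(q)$, then $(s,\emptyset)\in\mathrm{Obs}(q)$. To see this, follow $\tau$-steps after $s$ for as long as possible.
- **(Z)** Suppose $r$ has a run without good states and with trace $\bar\sigma$. If $\mathrm{FW}(p)$ has an active run whose trace is a prefix of $\sigma$, then $p$ fails $r$. To see this, zip the active run with the corresponding initial part of the client's run and apply Lemma 3.

**Proof of "if" in (a) and of $2\Rightarrow1$ in (b).** Assume $\mathrm{Obs}(q)\subseteq\mathrm{Obs}(p)$, and let $q$ fail $r$. Project a witnessing computation to a run $\theta$ of $q$ with trace $\sigma$ and a run $\rho$ of $r$ with trace $\bar\sigma$. We show that $p$ fails $r$.

*Case 1: $\sigma$ is finite or a flood, and $\rho$ has infinitely many $\tau$-steps.*

Write $\sigma=s\bar u$ with $s$ finite and $u$ a word over $N$. By lifting and (T), $(s,\emptyset)$ is in $\mathrm{Obs}(q)$, hence in $\mathrm{Obs}(p)$. If an active run witnesses this, apply (Z). Otherwise $s$ is a trace of $\mathrm{FW}(p)$. Extend it by storing $u$, and zip with $\rho$. This computation has infinitely many client $\tau$-steps, so Lemma 3 applies.

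*Case 2: Case 1 does not hold, and $\theta$ is infinite.*

The lift of $\theta$ is active. So $(\sigma,\top)$ is in $\mathrm{Obs}(q)$, hence in $\mathrm{Obs}(p)$. Only an active run can witness this, and (Z) applies.

*Case 3: Case 1 does not hold, and $\theta$ is finite.*

Then $\rho$ is finite too, and the computation ends in a stuck system $q'\parallel r_0$. Take a flush $r_0\xrightarrow{n_1}r_1\xrightarrow{n_2}\cdots$, with label sequence $u$. By Success none of its states is good, and by (D1) all are stable.

Lift $\theta$ and then store $u$. By Lemma 4, this run refuses $X(r_0)$. So $(\sigma\bar u,X(r_0))$ is in $\mathrm{Obs}(q)$, hence in $\mathrm{Obs}(p)$. If an active run witnesses this, apply (Z) to $\rho$ followed by the flush.

Otherwise, for some $J$, $\mathrm{FW}(p)$ reaches a state $p'\triangleright w$ by the trace $\sigma\bar n_1\cdots\bar n_J$, and
$$p'\triangleright w\,n_{J+1}\cdots n_j \text{ refuses } X(r_0)\quad\text{for every index } j\ge J \text{ of the flush.}$$
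Zip the finite run to $p'\triangleright w$ with $\rho$ extended to $r_J$. Lemma 3 gives an unsuccessful computation from $p\parallel r$ to some $p'\parallel\hat r$ with $\hat r\xrightarrow{w}r_J$. This run of messages, followed by the rest of the flush, is a flush of $\hat r$. Also $X(\hat r)=X(r_0)$. By Lemma 4, $p'\parallel\hat r$ is stuck. This completes (a).

Now let $r$ be finitary. In Case 2, $\sigma$ cannot be a flood, since $\rho$ would then end in an infinite run of messages. In Case 3 the flush is finite. Case 1 uses only a finite observation. So no flood observation is used, which proves $2\Rightarrow1$ in (b). ∎

## 5. When acceptance sets suffice

**Lemma 5.** *$p\preccurlyeq q$ iff every $(s,X)\in\mathrm{Obs}(q)$ with $s$ finite belongs to $\mathrm{Obs}(p)$.*

*Proof.* A run with finite trace is active iff it ends in infinitely many $\tau$-steps. So if $\mathrm{FW}(p)$ does not converge along $s$, then every $(s,X)$ is in $\mathrm{Obs}(p)$. If it does converge, then $(s,X)\in\mathrm{Obs}(p)$ iff some state reached by $s$ refuses $X$. The same holds for $q$.

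This gives "only if". For "if", take $X=\top$ to get the convergence condition. Take $X$ to be the complement of $R(y)$ to get the acceptance condition for $y$. ∎

**Proof of $2\Leftrightarrow3$ in (b).** Let $\sigma$ be infinite and not a flood. Every run with trace $\sigma$ is active. Hence $(\sigma,X)\in\mathrm{Obs}(p)$ iff $\sigma$ is a trace of $\mathrm{FW}(p)$ or $\mathrm{FW}(p)$ does not converge along it. With Lemma 5, this shows that condition 2 is equivalent to condition 3 restricted to non-floods.

For floods, the trace requirement in condition 3 follows from $p\preccurlyeq q$. Indeed, let $s\bar u$ be a flood trace of $\mathrm{FW}(q)$ along which $\mathrm{FW}(p)$ converges. By (T) and Lemma 5, $s$ is a trace of $\mathrm{FW}(p)$. It can be extended by storing $u$. ∎

**Proof of (c).** Let $p$ be limit-closed and $p\preccurlyeq q$. Let $\sigma$ be an infinite trace of $\mathrm{FW}(q)$ along which $\mathrm{FW}(p)$ converges. By (T) and Lemma 5, all its finite prefixes are traces of $\mathrm{FW}(p)$, and hence so is $\sigma$. By (b), $p\sqsubseteq_{\rm fin}q$. The reverse implication is part of (b).

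Suppose instead that $\sigma=\alpha_1\alpha_2\cdots$ witnesses that $p$ is not limit-closed. For each $j\ge0$, choose a state $x_j$ of $\mathrm{FW}(p)$ reached by $\alpha_1\cdots\alpha_j$. Extend the LTS $\mathrm{FW}(p)$ by new states $q_j$ with
$$q_j\xrightarrow{\alpha_{j+1}}q_{j+1},\qquad q_j\xrightarrow{\tau}x_j.$$
Then $\sigma$ is a trace of $\mathrm{FW}(q_0)$, so $p\not\sqsubseteq_{\rm fin}q_0$ by (b).

We show that nevertheless $p\preccurlyeq q_0$. By Lemmas 2 and 5, it suffices to show that $p$ fails every test $t=t(s,X)$, with $s$ finite, that $q_0$ fails.

Such a test has no infinite run, and every $q_j$ is unstable. So a computation witnessing the failure contains a step $q_j\xrightarrow{\tau}x_j$. Replace the server's run up to this point by a run of $\mathrm{FW}(p)$ to $x_j$ with the same trace, and zip again. This shows that $p\triangleright\varepsilon$ fails $t$, by a computation with finitely many stores.

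If that computation is infinite, then $p$ fails $t$ by Lemma 3. Otherwise it ends in a stuck system $(p'\triangleright w)\parallel t'$. Here $t'$ is stable, and it enables no message because stores are always possible. By Ports, $p'\triangleright w$ refuses $X(t')$. Lemma 3 gives an unsuccessful computation to $p'\parallel\hat t$ with $\hat t\xrightarrow{w}t'$. This last run is a flush, so $p'\parallel\hat t$ is stuck by Lemma 4.

Finally, let $p$ be image-finite. Then so is $\mathrm{FW}(p)$, because a finite buffer has finitely many heads. Suppose all finite prefixes of an infinite $\sigma$ are traces of $\mathrm{FW}(p)$. The finite runs whose traces are prefixes of $\sigma$ form an infinite, finitely branching tree. Kőnig's lemma gives an infinite branch. If $\mathrm{FW}(p)$ converges along $\sigma$, that branch has trace $\sigma$. ∎

This completes the proof of Theorem 1. Call $t(s,X)$ a *finite test* if $s$ is finite and $X$ is finite or $\top$.

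**Corollary 6.** *If $p$ is image-finite and $p\not\sqsubseteq_{\rm fin}q$, then some finite test is failed by $q$ and not by $p$.*

*Proof.* By (c) and Lemma 5, there is $(s,X)\in\mathrm{Obs}(q)\setminus\mathrm{Obs}(p)$ with $s$ finite. Then $\mathrm{FW}(p)$ converges along $s$, so by Kőnig's lemma it reaches finitely many states by $s$. If $X\ne\top$, each stable one offers a port in $X$. Shrink $X$ to one such port for each of them. Now apply Lemma 2. ∎

In the bag discipline, finite tests are recursion-free terms of asynchronous CCS (ACCS). So on ACCS servers, $\sqsubseteq_{\rm fin}$ is exactly the must-preorder of [1].

## 6. The additional observations are necessary

We use the bag discipline, with inputs $a,b$ and messages $\bar a,\bar b$. Modulo structural congruence, all servers in this section satisfy the six axioms of [1] and have finite mailboxes.

**Infinite traces.** Let
$$P=\sum_{n\ge0}\tau.P_n,\qquad P_0=0,\qquad P_{n+1}=a.(\bar b\mid P_n),\qquad Q=a.(\bar b\mid Q).$$
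Neither forwarder diverges. Every finite run of $\mathrm{FW}(Q)$ can be copied by $\mathrm{FW}(P)$, with the same final stability and ports, by choosing $n$ large. So $P\preccurlyeq Q$.

However, $(a\bar b)^\omega$ is a trace of $\mathrm{FW}(Q)$ only. Thus $P\not\sqsubseteq_{\rm fin}Q$, and image-finiteness cannot simply be deleted from (1).

**Active floods.** Let
$$Q_n=a.Q_{n+1}+\tau.\bar a^n,$$
where $\bar a^n$ denotes $n$ parallel messages. This server borrows messages and may give them all back.

Map both $Q_n\triangleright w$ and $\bar a^n\triangleright w$ to $0\triangleright\bar a^nw$. The map preserves visible steps and collapses $\tau$-steps. The stable states are those of the second form, and they have the same ports as their images. Since $\mathrm{FW}(Q_0)$ does not diverge, $0\preccurlyeq Q_0$. By (c), $0\sqsubseteq_{\rm fin}Q_0$.

Now take the two-state client $t\xrightarrow{\tau}\checkmark$, with an $\bar a$-loop on each state and only $\checkmark$ good. It satisfies all six axioms of [1]. The server $0$ passes it, while $Q_0$ fails it by receiving forever.

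So $\sqsubseteq$ is strictly finer than $\sqsubseteq_{\rm fin}$, even on image-finite servers. Comparing the failures, divergences and infinite traces of the forwarders is unsound for Selinger's full class of clients.

**Refusals along floods.** Let
$$P=\sum_{n\ge0}\tau.\underbrace{a.\cdots.a}_{n}.\bar b .$$
Every run of $\mathrm{FW}(0)$ can be copied while $P$ stays idle, so all active runs are matched. A finite refusing run is matched by copying it, choosing $n$ large, and delivering every stored $\bar a$. Hence $\mathrm{Obs}(0)\setminus\mathrm{Obs}(P)$ contains only floods with $X\ne\top$.

It does contain $(a^\omega,\{\bar b\})$. Along $a^\omega$, the server $P$ can move only finitely often, and its forwarder can remain stable only after reaching $\bar b$.

## 7. Undecidability

We stay in the bag discipline. Undecidability is known for other asynchronous refinements, such as session subtyping over FIFO queues [9] and accordance of open Petri nets [10]. Verification with unordered buffers is also studied in [11]. The reduction below uses no queue, no private name and no communication inside a server.

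**Theorem 2.** *The relation $\sqsubseteq_{\rm fin}$ is $\Pi^0_1$-complete on each of the following classes:*

1. *finite LTSs;*
2. *terms of the restriction-free calculus ACCS of [1].*

*In each class, hardness holds with one fixed left-hand server. Hardness also holds for $\sqsubseteq$.*

Consequently, the must-preorder on ACCS has no sound and complete recursively enumerable proof system.

### Upper bound

Both classes are image-finite. By Corollary 6, it suffices to decide whether a server $p$ fails a finite test $t$. If $p$ is a finite LTS, then $p\parallel t$ has finitely many reachable states, and this is immediate.

If $p$ is an ACCS term, its derivatives are multisets of messages, guarded sums and recursion terms. These components come from the finite set of closed instances of subterms of $p$. Thus $p\parallel t$ is a Petri net, with a place for each component and each reachable state of $t$. Its input arcs have weight one.

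Delete the transitions that enter good states. Then $p$ fails $t$ iff the remaining net has an infinite firing sequence, or reaches a marking that is dead in the original net.

Existence of an infinite firing sequence is decidable [13]. Deadness is a finite disjunction of conditions of the form "these places are empty". Each reduces to reachability of the empty marking, by allowing tokens in the other places to be discarded. Petri net reachability is decidable [14].

### Lower bound

A two-counter machine is a finite graph with a start location and a different halt location that has no outgoing edges. Edges are labelled by instructions $\mathit{inc}_j,\mathit{dec}_j,\mathit{zero}_j$, for $j=1,2$.

A path from the start is *valid* if, beginning with both counters at zero, it never executes $\mathit{dec}_j$ when counter $j$ is zero or $\mathit{zero}_j$ when counter $j$ is positive. Existence of a valid path to the halt location is $\Sigma^0_1$-complete [12].

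We use the classical idea of guessing an error in a purported computation (cf. [15]). The counter is represented by messages that the server leaves unread.

Take the six instructions and a token name $c$ as inputs, and $\bar b,\bar h$ as outputs. Write $\bar b;T$ for the prefix $\bar b.T$ in class 1, and for $\bar b\mid T$ in class 2. Put
$$[o]T=\begin{cases}o.c.(\bar b;T)&\text{if $o$ is an increment,}\\ o.(\bar b;T)&\text{otherwise.}\end{cases}$$

The server $Q=Q_{\rm start}$ follows the graph and ignores the counters:
$$Q_{\rm halt}=\bar h,\qquad Q_\ell=\sum_{\ell\xrightarrow{o}\ell'}[o]Q_{\ell'}\quad(\ell\ne{\rm halt}).$$

The server $P$ does not depend on the machine:
$$\begin{aligned}
P&=\tau.U+\tau.P_1+\tau.P_2,\\
U&=\tau.0+\textstyle\sum_o[o]U,\\
P_j&=\mathit{inc}_j.(\bar b;P_j)+\mathit{dec}_j.c.(\bar b;P_j)+\textstyle\sum_{o\ne \mathit{inc}_j,\mathit{dec}_j}[o]P_j\\
&\qquad+\mathit{dec}_j.(\bar b;E)+\mathit{zero}_j.c.D,\\
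D&=c.D+\tau.(\bar b;E),\\
E&=\tau.\bar h+\textstyle\sum_o[o]E.
\end{aligned}$$

Writing these equations with the recursion operator of [1] only inserts deterministic unfolding $\tau$-steps before the sums. This does not change any observation.

**Claim A.** *If there is no valid halting path, then $\mathrm{Obs}(Q)\subseteq\mathrm{Obs}(P)$.*

Take a run of $\mathrm{FW}(Q)$ that is active or refuses $X$. We construct a run of $\mathrm{FW}(P)$ with the same trace and the same property.

Suppose first that the run never reaches $Q_{\rm halt}$. Choose $U$ and copy the run step by step. This preserves activity. If the run is not active, go to a point after which it only stores and all its states refuse $X$. If the copy is then at $U$, apart from pending outputs, let it take the branch $\tau.0$. Otherwise it is inside some $[o]U$ and has the same enabled actions as the original. In both cases the copy refuses $X$.

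Now suppose the run reaches $Q_{\rm halt}$. Its instruction path is invalid. Let the first illegal instruction concern counter $j$, and choose $P_j$. Copy the run, keeping the following invariant between instructions:

> The copy's buffer is the original buffer plus $v$ extra messages $\bar c$, where $v$ is the value of counter $j$.

On $\mathit{inc}_j$, the copy leaves unread the token that $Q$ consumes. On a legal $\mathit{dec}_j$, it consumes one extra token. It treats the other legal instructions as $Q$ does. Extra tokens obstruct no store, return or delivery.

If the first illegal instruction is $\mathit{dec}_j$, then $v=0$, and the copy takes $\mathit{dec}_j.(\bar b;E)$. If it is $\mathit{zero}_j$, then $v>0$. The copy takes $\mathit{zero}_j.c.D$, consumes all $v$ extra tokens, and moves to $\bar b;E$.

The buffers now agree. The state $E$ copies the remaining instructions, and takes $\tau.\bar h$ when the original reaches $Q_{\rm halt}$. From then on the two runs coincide. This proves Claim A.

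**Claim B.** *If $o_1\cdots o_m$ is a valid halting path, then some finite test is failed by $Q$ and not by $P$.*

Let $s_l=o_l\,c\,\bar b$ if $o_l$ is an increment, and $s_l=o_l\,\bar b$ otherwise. Put $s=s_1\cdots s_m\bar h$. By this trace $\mathrm{FW}(Q)$ reaches $0\triangleright\varepsilon$. Hence $(s,\{\bar c\})\in\mathrm{Obs}(Q)$.

The input and output names of $P$ are disjoint, and each cycle in its equations consumes a message. So $\mathrm{FW}(P)$ converges along $s$.

Consider any run of $\mathrm{FW}(P)$ with trace $s$. It has no return steps, since neither $\bar b$ nor $\bar h$ is ever stored. The server produces one $\bar b$ for each instruction it finishes processing. Therefore it processes $o_1,\dots,o_m$ in order, and finishes $o_l$ before any letter of $s_{l+1}$ is stored.

To output $\bar h$, the server must pass from some $P_j$ to $E$. It does so while processing some $o_l\in\{\mathit{dec}_j,\mathit{zero}_j\}$. Count the tokens supplied in $s_1\cdots s_l$ and not consumed in processing $o_1,\dots,o_{l-1}$. Their number is the value $v$ of counter $j$ just before $o_l$.

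The branch $\mathit{zero}_j.c.D$ can be completed only if $v>0$, which contradicts validity. So $o_l=\mathit{dec}_j$, and validity gives $v>0$. The branch $\mathit{dec}_j.(\bar b;E)$ consumes no token, and $E$ consumes exactly one for each later increment. Thus $v$ tokens remain at the end, and the last state can return $\bar c$.

Hence $(s,\{\bar c\})\notin\mathrm{Obs}(P)$, and Lemma 2 proves Claim B.

By the two claims and Theorem 1(a), each of $P\sqsubseteq Q$ and $P\sqsubseteq_{\rm fin}Q$ holds iff the machine has no valid halting path. This proves Theorem 2. ∎
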